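# The Capacity of Private Information Retrieval from Coded and Colluding Servers: Two Messages and Many

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) from $N$ servers that store $(N,K)$-MDS coded messages, when any $T$ servers may collude. For two messages, we prove that the capacity lies between $N/(N+\lceil r\rceil)$ and $N/(N+r)$, where $r=K+T-1-K(T-1)/N$. This determines the capacity exactly whenever $N$ divides $K(T-1)$, and to within $1/N$ for all parameters. The upper bound covers nonlinear schemes and nonlinear codes. For $T\ge3$ and $N>K(T-1)$, we also find the exact two-message linear capacity of Reed–Solomon codes. Finally, for $M$ messages and $K+T\le N$, we determine the capacity of large systems up to $O(M^{-3/2})$. It approaches its limit like $1/M$, whereas the rates of lifted schemes approach it exponentially fast.

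## I. Introduction

In private information retrieval [1], a user downloads one of $M$ messages from $N$ servers and keeps its index secret. We consider the case where each message is stored with an $(N,K)$-MDS code and any $T$ servers may pool their queries. The rate of a scheme is the message size divided by the download, and the best possible rate is the capacity. Coding and collusion are each well understood alone. When both are present, the capacity has been known only for a few extreme or small parameters, even with two messages.

*Related work:* When $K=1$ [2], [3] or $T=1$ [4], the capacity is
$$\left(1+\rho+\cdots+\rho^{M-1}\right)^{-1},\qquad \rho=\frac{K+T-1}{N}.\tag{1}$$
Freij-Hollanti et al. [5] achieved the rate $1-\rho$ and conjectured that (1) is the capacity whenever $K+T\le N$. D'Oliveira and El Rouayheb [6] reached (1) by refining and lifting that scheme. This rate cannot be beaten by linear schemes of full support-rank [7]; see [8] for an extension to faulty servers.

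Sun and Jafar [9] disproved the conjecture for $M=2$ and $(N,K,T)=(4,2,2)$. There they achieved $3/5$ and proved the upper bound $8/13$. They also found the two-message capacity for $K=N-1$ and for $(N,K,T)=(4,2,3)$. For $M=T=2$, Sun, Tao, Xu and Zhang [10] achieved $(N^2-N)/(N^2+KN-2K)$ on Reed–Solomon codes and proved this optimal among linear schemes when $K=2$. They also gave a scheme for $T\ge3$ based on exterior products. For most parameters, (1) remained the best known rate [10].

*Contributions:* Write $\kappa=K/N$, $\tau=(T-1)/N$ and $\delta=1-\kappa-\tau$.

- For two messages, the right replacement for $\rho=\kappa+\tau$ is $\kappa+\tau-\kappa\tau$. The capacity equals $1/(1+\kappa+\tau-\kappa\tau)$ when $N$ divides $K(T-1)$, and is always within $1/N$ of this value (Theorem 1).
- For $T\ge3$ and $N>K(T-1)$, we find the exact two-message linear capacity of Reed–Solomon codes (Theorem 2). Our schemes show that (1) fails at $M=2$ for *all* $K,T\ge2$ with $K+T\le N$.
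- For $M$ messages and $\delta>0$, the capacity is $\delta+\kappa\tau/(\delta M)+O(M^{-3/2}+N^{-1})$ (Theorem 3).

We do not remove the rounding gap in Theorem 1, nor find the exact capacity for a fixed $M\ge3$.

Our upper bounds use an entropic analogue of the Harder–Narasimhan filtration [11], together with the copy construction of Zhang and Yeung [12]. Our main schemes use low-degree curves through general points of a Grassmannian, a familiar subject in enumerative geometry [13]. We prove everything we need about both.

## II. Setting

The messages $W=(W^1,\dots,W^M)$ are independent and uniform in $\mathbb F_q^L$. Server $i$ stores $W_i=(W_i^1,\dots,W_i^M)$, where $W_i^j\in\mathbb F_q^{L/K}$ is a function of $W^j$. Any $K$ of $W_1^j,\dots,W_N^j$ determine $W^j$. The code need not be linear. Throughout, $1\le K,T\le N$ and
$$t=T-1,\qquad n=N-t,\qquad \kappa=K/N,\qquad \tau=t/N,\qquad\delta=1-\kappa-\tau.$$

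**Definition 1.** In a *PIR scheme*, a user who wants $W^m$ draws queries $Q=(Q_1,\dots,Q_N)$, independently of $W$, from a finitely supported law $P_m$. Server $i$ returns a string $A_i$ over $\mathbb F_q$. This string is a function of $(Q_i,W_i)$, and its length is determined by $Q_i$. The user estimates $W^m$ from $Q$ and $A=(A_1,\dots,A_N)$. We require *$T$-privacy*: the marginal of $P_m$ on any $T$ coordinates does not depend on $m$.

Public randomness can be included in the queries. A scheme is *linear* if $A_i=\sum_jQ_i^jW_i^j$ for matrices $Q_i^j$ over $\mathbb F_q$ determined by $Q_i$.

**Definition 2.** Let $D$ be the expected total length of the answers, divided by $L$. The *rate* is $1/D$. A number is *achievable* if it is a limit of rates of schemes whose error probabilities tend to zero. The *capacity* $C(N,K,T,M)$ is the supremum of achievable numbers over all $q$, $L$ and MDS codes.

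The error criterion is that of [9]. When $K+T\le N$, our schemes have zero error.

We normalize entropies so that $H(W^j)=1$, and write $H_m$ for entropy under $P_m$ when the index matters. Put
$$\varepsilon=\max_m H_m(W^m\mid A,Q).$$
By Fano's inequality, $\varepsilon$ tends to zero with the error probability. Also, $D\ge\sum_iH(A_i\mid Q)$. We use *Han's inequality*: if $S$ is a uniformly random $k$-subset of $[p]=\{1,\dots,p\}$, then
$$\mathbb E_S\,H(X_S\mid Y)\ge \tfrac kp\,H(X_1,\dots,X_p\mid Y).$$

## III. Subspace Queries

This section gives the three tools behind our schemes. Fix any Reed–Solomon code over $\mathbb F_q$, with distinct evaluation points $z_1,\dots,z_N$, and let $F$ be a finite extension of $\mathbb F_q$. A message is a column vector $f(z)\in F[z]^\ell$ of degree less than $K$, and server $i$ stores $f(z_i)$. In a basis of $F$ over $\mathbb F_q$, this is the given code applied to many stripes.

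We let $|F|\to\infty$ with all dimensions fixed, and $o(1)$ refers to this limit. Two laws are *close* if their total variation distance is $o(1)$. Consider a matrix whose entries are fixed polynomials in independent uniform elements of $F$. By the Schwartz–Zippel lemma, it has its generic rank with probability $1-o(1)$. To prove that the generic rank is full, one example suffices.

The first lemma turns approximate privacy into exact privacy. Related corrections of distributions appear in [14], [15].

**Lemma 1.** *Consider query laws $P_1,\dots,P_M$ with fixed answer lengths and download $D$. Suppose that their marginals on any $T$ servers are close. Suppose also that, with $P_m$-probability $1-o(1)$, the queries are such that the answers determine $W^m$. Then $1/D$ is achievable, with zero error if $K+T\le N$. Linearity is preserved.*

*Proof.* Add a query $*$, which asks a server for all its data. Let $P_m^\circ$ be the restriction of $P_m$ to the query tuples that determine $W^m$, and let $\pi_m=P_m^\circ-P_1$. For $I\subseteq[N]$, let $\pi_{m,I}$ be the image of this signed measure when every coordinate outside $I$ is replaced by $*$. Its total variation norm is $o(1)$ when $|I|\le T$. Define
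$$\nu_m=\sum_{|S|\le T}\ \sum_{I\subseteq S}(-1)^{|S\setminus I|}\pi_{m,I},\qquad \nu=\sum_m|\nu_m|.$$

Consider the marginal of $\nu_m$ on a $T$-set $J$. If $S$ contains some $i\notin J$, the terms of its inner sum cancel in pairs that differ only in $i$. The terms with $S\subseteq J$ add up to $\pi_{m,J}$, by Möbius inversion. So $\nu_m$ and $\pi_m$ have the same marginal on $J$.

Hence the nonnegative measure $P_m^\circ+(\nu-\nu_m)$ has the same $T$-wise marginals as $P_1+\nu$. Dividing by its total mass $1+o(1)$ gives an exactly private scheme. The added part has mass $o(1)$ and bounded download. Each tuple in it has at least $N-T$ entries $*$, so it determines all messages when $N-T\ge K$. ∎

Making $T$ values of a random polynomial uniform requires degree $T-1$. However, the user may scramble the rows of each query matrix, and then only the row spaces have to look uniform. A lower degree suffices for that.

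**Lemma 2 (The Interpolation Lemma).** *Let $1\le a\le w$ and $d\ge0$ be integers with $dw\ge t(w-a)$. Let $E(z)$ be a uniform $a\times w$ matrix of polynomials of degree at most $d$. Let $R_1,\dots,R_N$ be independent and uniform in $GL_a(F)$. Then the joint law of any $T$ of the matrices $V_i=R_iE(z_i)$ is close to uniform.*

*Proof.* Relabel the $T$ servers as $1,\dots,T$. Call a $T$-tuple of $a\times w$ matrices *regular* if their row spaces $X_1,\dots,X_T$ have dimension $a$ and, for every $i$, the map
$$\{p\in F[z]^w:\deg p<d\}\to\bigoplus_{j\ne i}F^w/X_j,\qquad p\mapsto(p(z_j))_{j\ne i},$$
is onto.

A uniform tuple is regular with probability $1-o(1)$. To see this, describe each $X_j$ as the kernel of a uniform $(w-a)\times w$ matrix. It is enough to give one example for each $i$. Let the $t$ matrices with $j\ne i$ select successive cyclic intervals of $w-a$ coordinates. Each coordinate is selected at most $d$ times, so the map is onto by Lagrange interpolation.

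Now fix a regular tuple. Let $\mathcal P$ be the space of $p\in F[z]^w$ with $\deg p\le d$ and $p(z_j)\in X_j$ for all $j$. It has codimension at most $T(w-a)$. Evaluation at $z_i$ maps $\mathcal P$ onto $X_i$: for $v\in X_i$, regularity gives a $p'$ with $v+(z-z_i)p'\in\mathcal P$.

All rows of $E$ lie in $\mathcal P$ with probability at least $|F|^{-aT(w-a)}$. Given this, the rows of each $E(z_i)$ are independent and uniform in $X_i$. So with probability $1-o(1)$ they form a basis of $X_i$ for every $i$. In that case, exactly one choice of $(R_1,\dots,R_T)$ produces our tuple, and this choice has probability at least $|F|^{-a^2T}$. Every regular tuple therefore has probability at least $(1-o(1))|F|^{-awT}$, uniformly over such tuples. This proves the claim. ∎

The next lemma is a form of the answer-combining step of [9], [10] and of the refinement lemma of [6].

**Lemma 3.** *Let $Na=K\ell$. Let $(U_i)_{i\le N}$ and $(V_i)_{i\le N}$ be independent families of random $a\times\ell$ matrices whose marginals on any $T$ servers are close. Suppose there are integers $\rho_i$ such that, with probability $1-o(1)$:*

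1. *the symbols $U_if(z_i)$, $i\le N$, determine $f$;*
2. *for every $i$, the map $f\mapsto(V_jf(z_j))_{j\le i}$ has rank $\rho_1+\dots+\rho_i$.*

*Then $Na/(Na+\sum_i\rho_i)$ is achievable for two messages by linear schemes.*

*Proof.* Ask server $i$ to apply $U_i$ to its share of the desired message and $V_i$ to its share of the other. The query lists the two matrices in the order of the message indices. Call the result $x_i\in F^{2a}$. The query also contains an independent uniform $(a+\rho_i)\times2a$ matrix $G_i$, and the answer is $G_ix_i$.

Given $x_1,\dots,x_{i-1}$, the vector $x_i$ lies in a known coset of a subspace of dimension at most $a+\rho_i$. This subspace depends only on $U$ and $V$, so $G_i$ is injective on it with probability $1-o(1)$. The user thus recovers $x_1,\dots,x_N$ in turn, and then the desired message. Changing the desired message swaps the two families, so Lemma 1 applies. ∎

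**Example 1.** Let $(N,K,T)=(6,3,3)$, $a=1$ and $\ell=w=2$. Take the $U_i$ uniform in $F^2$. Take $V_i=R_i(e_0+z_ie_1)$, with uniform $e_0,e_1\in F^2$ and uniform nonzero scalars $R_i$. Any three $V_i$ are nearly uniform, because Möbius transformations are sharply 3-transitive on the projective line.

The unwanted symbols are scaled values of the cubic $(e_0+ze_1)f(z)$, so four of them determine all six. Writing $x_i=(x_i',x_i'')$, we may use these answers.

| Server 1 | Server 2 | Server 3 | Server 4 | Server 5 | Server 6 |
|---|---|---|---|---|---|
| $x_1',\,x_1''$ | $x_2',\,x_2''$ | $x_3',\,x_3''$ | $x_4',\,x_4''$ | $x_5'+x_5''$ | $x_6'+x_6''$ |

The rate is $6/10$, while (1) gives $6/11$. Theorem 1 will show that $6/10$ is the capacity.

## IV. The Filtration Lemma

We now turn to upper bounds. Fix a scheme and a set $B$ of $t$ servers. Once the queries and answers of $B$ are revealed, the scheme is still private against each of the other $n$ servers. The remaining data, however, need not form an MDS code. The lemma below splits these data into layers, each of which behaves like a code of a definite rate.

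**Definition 3.** A *view* is a finite random variable $Z$ that determines $(Q_B,A_B)$ and is generated from $(W,Q_B)$ and fresh randomness. The generating rule must be the same whichever message the user wants. A *refinement* of $Z$ is a view that determines $Z$.

For a view $Z$, put
$$h(Z)=H\big((W_i)_{i\notin B}\mid Z\big),\qquad s(Z)=\sum_{i\notin B}H(W_i\mid Z),$$
$$u_m(Z)=H_m(A\mid Z,Q),\qquad \sigma(Z)=\sum_{i\notin B}H(A_i\mid Z,Q).$$

Given $Z$, the variables $W$ and $Q$ are independent. So $H(A_i\mid Z,Q)=H(A_i\mid Z,Q_i)$. By privacy for $B\cup\{i\}$, the law of $(W,Z,Q_i)$ does not depend on $m$. Hence $h$, $s$ and $\sigma$ do not depend on $m$. Moreover, $u_m\le\sigma$ for every $m$.

**Lemma 4 (The Filtration Lemma).** *Let $\Lambda>0$ be such that $h\le\Lambda s$ for all views. For every view $Z$ and every $\eta>0$, there are refinements $Z_\lambda$ of $Z$, piecewise constant in $\lambda\in(0,\Lambda]$, and a finitely supported nonnegative measure $\mu$ on $[0,\Lambda)$, such that*
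$$s(Z_\lambda)=\int_{x\ge\lambda}d\mu,\qquad h(Z_\lambda)\ge\int_{x\ge\lambda}x\,d\mu,\tag{2}$$
$$s(Z)=\int d\mu,\qquad 0\le h(Z)-\int x\,d\mu\le\eta,\tag{3}$$
$$u_m(Z)\ge\int_0^\Lambda\sigma(Z_\lambda)\,d\lambda\quad\text{for every }m.\tag{4}$$

*Proof.* Take a large integer $k_0$ and put $\lambda_k=k\Lambda/k_0$. Let $Y_0=Z$. For $1\le k\le k_0$, let $Y_k$ maximize $h-\lambda_ks$ among the refinements of $Y_{k-1}$.

The maximum is attained. Indeed, a refinement amounts to writing each conditional law of $W$ given $Y_{k-1}$ as a finite mixture. The objective is the average of a continuous function of the components, so Carathéodory's theorem and compactness apply. Since $h-\Lambda s\le0$, we may take $Y_{k_0}=(Y_{k_0-1},W)$. All four quantities vanish at this last view.

For every $k\ge0$ and every refinement $Y$ of $Y_k$, we have
$$h(Y_k)-h(Y)\ge\lambda_k\big(s(Y_k)-s(Y)\big).\tag{5}$$
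This follows from maximality if $k\ge1$, and is trivial if $k=0$.

For $0\le k<k_0$, let $\mu$ have mass $\mu_k=s(Y_k)-s(Y_{k+1})$ at $\lambda_k$. Put $Z_\lambda=Y_k$ for $\lambda_{k-1}<\lambda\le\lambda_k$. Then
$$\lambda_k\mu_k\le h(Y_k)-h(Y_{k+1})\le\lambda_{k+1}\mu_k.$$
The first inequality is (5). The second holds because $Y_k$ was a candidate for $Y_{k+1}$. Summing gives (2), and gives (3) once $\Lambda s(Z)/k_0\le\eta$.

To prove (4), fix $m$ and $k<k_0$, and work under $P_m$. We construct a test view for (5). Draw fresh queries $\tilde Q$ from $P_m(\cdot\mid Q_B)$, and let $\tilde A$ be their answers on the same messages $W$. Next draw $\tilde Y$ from the conditional law of $Y_{k+1}$ given $(Y_k,Q,A)$, evaluated at $(Y_k,\tilde Q,\tilde A)$. Then:

- $(Y_k,\tilde Q,\tilde A,\tilde Y)$ has the same law as $(Y_k,Q,A,Y_{k+1})$;
- $\tilde Q$ is independent of $W$ given $Y_k$;
- $\tilde Y$ is independent of $W$ given $(Y_k,\tilde Q,\tilde A)$.

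The variable $Y=(Y_k,\tilde Q,\tilde Y)$ is a view. Its generating rule uses the fixed law $P_m$, but not the user's actual request or the actual queries outside $B$. Since $\tilde A$ is a function of $((W_i)_{i\notin B},Y_k,\tilde Q)$,
$$h(Y_k)-h(Y)=I\big((W_i)_{i\notin B};\tilde Y\mid Y_k,\tilde Q\big)=I(\tilde A;\tilde Y\mid Y_k,\tilde Q)=u_m(Y_k)-u_m(Y_{k+1}).$$
Since $\tilde A_i$ is a function of $(W_i,\tilde Q)$,
$$s(Y_k)-s(Y)=\sum_{i\notin B}I(W_i;\tilde Y\mid Y_k,\tilde Q)\ge\sum_{i\notin B}I(\tilde A_i;\tilde Y\mid Y_k,\tilde Q)=\sigma(Y_k)-\sigma(Y_{k+1}).$$
So (5) gives
$$u_m(Y_k)-u_m(Y_{k+1})\ge\lambda_k\big(\sigma(Y_k)-\sigma(Y_{k+1})\big).$$
Summation by parts yields $u_m(Z)\ge\sum_{k\ge1}(\lambda_k-\lambda_{k-1})\sigma(Y_k)$, which is (4). ∎

## V. The Two-Message Theorem

This section contains our main result. We first treat arbitrary schemes, and then sharpen the answer for linear schemes with many servers.

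### A. Arbitrary Schemes

**Theorem 1.** *Let $r=K+T-1-\dfrac{K(T-1)}{N}$. Then*
$$\frac{N}{N+\lceil r\rceil}\le C(N,K,T,2)\le\frac{N}{N+r}.$$
*The lower bound is achieved by linear schemes on every Reed–Solomon code. The bounds differ by less than $1/N$, and they coincide when $N$ divides $K(T-1)$.*

*Proof. Lower bound.* Apply Lemma 3 with $a=K$ and $\ell=N$. Take the $U_i$ independent and uniform. For condition 1, consider the example where $U_i$ selects the coordinates $i,\dots,i+K-1$ modulo $N$. Each coordinate of $f$ is then read at $K$ points, so the generic rank is full.

Take the $V_i$ from Lemma 2, with $w=N$ and $d=\lceil t(N-K)/N\rceil=\lceil r\rceil-K$. The ranks in condition 2 depend only on $E$, and they take their generic values with probability $1-o(1)$. All the symbols $V_if(z_i)$ are determined by $E(z)f(z)$, which consists of $K$ polynomials of degree less than $K+d$. Hence $\sum_i\rho_i\le K\lceil r\rceil$, as required.

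*Upper bound.* Fix $B$, and let $Z=(Q_B,A_B,W^1)$. Put $b=H(A_B\mid W^1,Q)$, which does not depend on $m$. Then $H(W^2\mid Z)=1-b$. Decoding of the first message gives
$$D\ge H_1(A\mid Q)\ge1-\varepsilon+b+u_1(Z).\tag{6}$$
Decoding of the second message gives
$$H_2(A\mid W^1,Q)\ge1-\varepsilon,\tag{7}$$
and, for every refinement $Y$ of $Z$,
$$\sigma(Y)\ge u_2(Y)\ge h(Y)-\varepsilon.\tag{8}$$
The left side of (7) equals $b+u_2(Z)$, and $u_2(Z)\le h(Z)\le H(W^2\mid Z)$. Therefore
$$1-\varepsilon-b\le h(Z)\le1-b.\tag{9}$$

For a view $Y$, let
$$y(Y)=s(Y)-\sigma(Y)=\sum_{i\notin B}H(W_i\mid A_i,Y,Q).$$
Apply Lemma 4 with $\Lambda=1$. By (2), $\int_0^1s(Z_\lambda)\,d\lambda=\int x\,d\mu$. So (3) and (4) give
$$h(Z)-u_1(Z)\le\eta+\int_0^1y(Z_\lambda)\,d\lambda.$$
We have two bounds on the integrand:
$$y(Z_\lambda)\le y(Z),\qquad y(Z_\lambda)\le\varepsilon+\int_{x\ge\lambda}(1-x)\,d\mu.$$
The first holds because conditioning reduces entropy. The second follows from (8) and (2). Average them with weights $1-\omega(\lambda)$ and $\omega(\lambda)$, where
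$$\omega(\lambda)=\min\left\{1,\frac{(1-\kappa)^2}{(1-\lambda)^2}\right\}\qquad(0\le\lambda<1).$$
Direct integration shows that $\int_0^1(1-\omega)\,d\lambda=\kappa^2$ and that $(1-x)\int_0^x\omega\,d\lambda\le(1-\kappa)^2x$. Exchange the order of integration, use $\int x\,d\mu\le h(Z)$, and let $\eta\to0$. We obtain
$$h(Z)-u_1(Z)\le(1-\kappa)^2h(Z)+\kappa^2y(Z)+\varepsilon.$$
Together with (6) and (9), this gives
$$D\ge2-(1-\kappa)^2h(Z)-\kappa^2y(Z)-3\varepsilon.\tag{10}$$

Now average over all $t$-sets $B$. Han's inequality and (7) give
$$\mathbb E\,b\ge\tau(1-\varepsilon),\tag{11}$$
so $\mathbb E\,h(Z)\le1-\tau+\tau\varepsilon$. Also,
$$y(Z)\le\sum_{i\notin B}H(W_i\mid A_i,W^1,Q)\le\sum_{i\notin B}\Big(\frac1K-H(A_i\mid W^1,Q)\Big).$$
By (7), it follows that $\mathbb E\,y(Z)\le(1-\tau)(1/\kappa-1+\varepsilon)$. Substituting in (10),
$$D\ge2-(1-\tau)\big[(1-\kappa)^2+\kappa(1-\kappa)\big]-4\varepsilon=1+\frac rN-4\varepsilon.$$
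Letting $\varepsilon\to0$ finishes the proof. ∎

**Example 2.** If $9$ divides $N$ and $K=T-1=N/3$, the capacity is $9/14$, while (1) gives $3/5$. So the gap to (1) persists in arbitrarily large systems. Theorem 1 also recovers, from [9], the bound $8/13$ for $(N,K,T)=(4,2,2)$ and the capacity $4/7$ for $(4,2,3)$.

### B. Linear Schemes with Many Servers

When $N>K(T-1)$, the lower bound of Theorem 1 reduces to (1). Overlapping query spaces do better.

**Theorem 2.** *Let $K,T\ge2$ and $N>K(T-1)$, and put*
$$r'=K+T-1-\frac{(K-1)(T-1)}{N-T+1}.$$
*On every Reed–Solomon code, linear schemes achieve $N/(N+r')$ for two messages. If $T\ge3$, no larger rate is achievable by linear schemes on that code.*

For $T=2$, the rate is that of [10]. Our construction adds a subspace $\Omega_0$ to the design of [9], [10], in which every $K$ servers share a query.

*Proof. Achievability.* For each $K$-set $S\subseteq[N]$, take a space $\Omega_S$ of dimension $N-Kt$. Inside their direct sum, let $\Pi_i=\bigoplus_{S\ni i}\Omega_S$. For a $t$-set $B$, the kernel $\mathcal R_B$ of the sum map on $\bigoplus_{i\in B}\Pi_i$ has dimension $(N-Kt)\gamma$. Here $\gamma=\sum_S\max\{0,|S\cap B|-1\}$ does not depend on $B$.

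Take $\Omega_0$ of dimension $N\gamma$, and identify $\Omega_0\oplus\bigoplus_S\Omega_S$ with the space $F^\ell$ of row vectors. Choose generic linear maps $\psi_i:\Pi_i\oplus F^{K\gamma}\to\Omega_0$, and set
$$X_i=\{p+\psi_i(p,v):p\in\Pi_i,\ v\in F^{K\gamma}\}.$$
The map $\sum_{i\in B}\psi_i$ is generic, so it restricts to a bijection $\mathcal R_B\oplus F^{tK\gamma}\to\Omega_0$. Thus any $t$ of the $X_i$ are independent, and their sum contains $\Omega_0$. Each has dimension $a=\dim\Pi_i+K\gamma$, and $Na=K\ell$.

The sum of $t$ of the $X_i$ has codimension $\ell-ta=(N-Kt)\binom nK$. One more $X_i$ adds
$$(N-Kt)\binom{n-1}{K-1}=\frac{K(\ell-ta)}{n}$$
dimensions. So any $T$ of them span $Ta-c$ dimensions, where $c=at(K-1)/n$.

The symbols $vf(z_i)$, for $v\in X_i$ and $i\le N$, determine $f$. Indeed, $X_i$ contains the generic $K\gamma$-dimensional subspace $\psi_i(0\oplus F^{K\gamma})$ of $\Omega_0$. By $\gamma$ copies of the cyclic example in Theorem 1, these subspaces determine $vf(z)$ for all $v\in\Omega_0$. After subtracting this part, each $\Omega_S$ is read at $K$ points.

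For the other message, let $E(z)$ have $a-c$ rows $(1,z,\dots,z^t)$ and $c$ rows $(1,z,\dots,z^{t-1})$, placed on disjoint sets of coordinates. This uses $Ta-c\le\ell$ coordinates. Let $X_i'$ be the row space of $E(z_i)$. Again, any $t$ of these spaces are independent, and any $T$ span $Ta-c$ dimensions. The map $f\mapsto Ef$ has rank at most $a(K+t)-c=ar'$.

On any $T$-set, the two families are equivalent under $GL_\ell(F)$. Indeed, in each family the relations among the $T$ spaces form a $c$-dimensional space that projects injectively into each of them. An isomorphism of the two relation spaces therefore extends to isomorphisms $X_i\to X_i'$. These induce an isomorphism of the sums, which extends to $F^\ell$.

Apply an independent uniform element of $GL_\ell(F)$ to each family. Let $U_i$ and $V_i$ be independently chosen uniform bases of the resulting spaces. Their $T$-wise marginals are equal, and no ranks have changed. Lemma 3 gives the rate.

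*Converse.* If $T\ge3$, then $n\ge(K-1)t+1\ge2K-1$. Take a linear scheme with $\ell=L/K$ stripes, and keep $B$, $Z$ and $b$ from the proof of Theorem 1. Consider the module
$$\{v\in\mathbb F_q[z]^\ell:Q_i^2v(z_i)=0\text{ for all }i\in B\}.$$
It has rank $\ell$. Every such module has a reduced basis $v_1,\dots,v_\ell$, meaning that $\deg\sum_jp_jv_j=\max_j(\deg p_j+\deg v_j)$ for all polynomials $p_j$ [16, Sec. 6.3].

Put $k_j=\max\{0,K-\deg v_j\}$. Given $Z$, the second message is a known vector plus $\sum_jp_jv_j$, where the $p_j$ are independent and uniform of degree less than $k_j$. For $1\le k\le K$, let $Y_k$ be the view consisting of $Z$ and all $p_j$ with $k_j<k$. Then $h(Y_k)=\frac1L\mathbb E\sum_{j:k_j\ge k}k_j$, with the expectation over $Q_B$.

Order the servers outside $B$ at random as $i_1,i_2,\dots$. Reveal the values of all the $p_j$ at the first $k-1$ of these servers. Together with $(Z,Q)$, this determines their answers and every $p_j$ with $k_j<k$. The remaining values $p_j(z_{i_k})$ are still independent and uniform. By linearity, the conditional entropy of $A_{i_k}$ is now $H(A_{i_k}\mid Y_k,Q)$. The chain rule and (8) give
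$$u_1(Z)\ge\frac1n\sum_{k=1}^K\sigma(Y_k)\ge\frac1{nL}\,\mathbb E\sum_jk_j^2-\varepsilon.$$
Since $k_j$ is an integer, $k_j^2\ge(2K-1)k_j-K(K-1)$. Also, $\mathbb E\sum_jk_j=L(1-b)$. So (6) gives
$$D\ge1+b+\frac{(2K-1)(1-b)-(K-1)}n-2\varepsilon.$$
The coefficient of $b$ is nonnegative. Averaging over $B$ and using (11), we get $D\ge1+r'/N-3\varepsilon$. ∎

**Remark 1.** In the range of Theorem 2, $0\le r'-r\le t/N$, so the unrestricted capacity is known to within $t/N^2$. Outside this range, $\lceil r\rceil\le K+T-2$. Hence (1) is strictly below the two-message capacity whenever $K,T\ge2$ and $K+T\le N$.

## VI. From Two to Many Messages

We now assume $K+T\le N$ and iterate the Filtration Lemma. Put $\Lambda=K/n<1$. Any $K$ servers determine $W$, so $h(Z)=H(W\mid Z)$. Han's inequality then gives, for every view,
$$\Delta(Z):=\Lambda s(Z)-h(Z)\ge0.$$
Applied to a single message, Han's inequality gives
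$$H(W^m\mid Z)\le\Lambda\sum_{i\notin B}H(W_i^m\mid Z)\le\Lambda\sum_{i\notin B}I(W_i;W^m\mid Z).$$
This says that
$$\Delta(Z,W^m)\le\Delta(Z).\tag{12}$$

Define $\alpha_1=1$, $\beta_1=0$, $\alpha_{k+1}=1+\Lambda\alpha_k$ and $\beta_{k+1}=\Lambda(\beta_k+\alpha_k/k)$.

**Lemma 5.** *For every view $Z$ and every set $J$ of $k\ge1$ messages,*
$$\sigma(Z)\ge\alpha_k\Big(\frac{H(W^J\mid Z)}k-\varepsilon\Big)-\beta_k\Delta(Z).$$

*Proof.* Decoding of $W^m$ gives
$$\sigma(Z)\ge u_m(Z)\ge H(W^m\mid Z)-\varepsilon+u_m(Z,W^m).\tag{13}$$
This proves the case $k=1$. Assume the claim for $k$, and apply Lemma 4 to an arbitrary view $Z$. By (2) and (3),
$$\Delta(Z_\lambda)\le\int(\Lambda-x)\,d\mu\le\Delta(Z)+\eta,$$
$$\int_0^\Lambda\big(h(Z)-h(Z_\lambda)\big)\,d\lambda\le\Lambda\eta+\int x(\Lambda-x)\,d\mu\le\Lambda\big(\Delta(Z)+2\eta\big).$$
Moreover, $H(W^J\mid Z)-H(W^J\mid Z_\lambda)\le h(Z)-h(Z_\lambda)$. Insert the induction hypothesis for each $Z_\lambda$ in (4), and let $\eta\to0$. For every view $Z$, every $m$ and every $J$ of size $k$, we get
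$$u_m(Z)\ge\Lambda\alpha_k\Big(\frac{H(W^J\mid Z)}k-\varepsilon\Big)-\beta_{k+1}\Delta(Z).\tag{14}$$

Now let $|J|=k+1$. Choose $m\in J$ such that $e=H(W^m\mid Z)$ is at least $H(W^J\mid Z)/(k+1)$. Apply (14) to the view $(Z,W^m)$ and the set $J\setminus\{m\}$. With (12) and (13), this gives
$$\sigma(Z)\ge e+\frac{\Lambda\alpha_k}k\big(H(W^J\mid Z)-e\big)-\alpha_{k+1}\varepsilon-\beta_{k+1}\Delta(Z).$$
Since $\Lambda\alpha_k\le k$, the right side is nondecreasing in $e$. Replacing $e$ by its lower bound completes the induction. ∎

**Theorem 3.** *Let $K+T\le N$ and $M\ge2$. Then*
$$-\frac1N-O(M^{-2})\ \le\ C(N,K,T,M)-\delta-\frac{\kappa\tau}{\delta M}\ \le\ O(M^{-3/2}),$$
*where the implied constants depend only on a positive lower bound for $\delta$.*

*Proof.* We may assume that $M$ is large in terms of that lower bound.

*Lower bound.* Let $R^*\ge\delta$ solve $R^*(R^*-\delta)=\kappa\tau/(M-1)$. Then $R^*=\delta+\kappa\tau/(\delta M)+O(M^{-2})$. Put
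$$\ell=\lfloor NR^*\rfloor,\qquad d=N-K-\ell,\qquad w=(M-1)\ell.$$
Since $N\delta$ is an integer, $\ell\ge N\delta$, and so $w\ge K$. Moreover,
$$(t-d)w=(M-1)\ell(\ell-N\delta)\le Kt.$$
Hence $dw\ge t(w-K)\ge0$, and Lemma 2 applies with $a=K$.

Let $f$ be the desired message, and stack the others into $g\in F[z]^w$. Take independent uniform $K\times\ell$ matrices $U_i$, and ask server $i$ for
$$R_iU_if(z_i)+R_iE(z_i)g(z_i).$$
The query is the resulting $K\times M\ell$ coefficient matrix. By Lemma 2, any $T$ queries are close to uniform.

The user removes $R_i$. In each of the $K$ rows, the contribution of $g$ is then a Reed–Solomon codeword of dimension $K+d=N-\ell$. The $\ell$ parity checks on each row give $K\ell$ linear equations in $f$ alone.

These equations generically determine $f$. For an example, let row $e$ of $U_{e+j}$ be the $j$-th unit vector, for $1\le e\le K$ and $1\le j\le\ell$, and let all other rows be zero. Any $\ell$ columns of the parity-check matrix are independent. So the user learns $f_j(z_{e+j})$ for all $e$ and $j$, and hence $f$. Lemma 1 gives the rate $\ell/N\ge R^*-1/N$.

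*Upper bound.* We may assume $D\le1/\delta$. We have $1-\Lambda=\delta/(1-\tau)\ge\delta$, and
$$\alpha_k=\frac{1-\Lambda^k}{1-\Lambda},\qquad \beta_k\le\frac1{1-\Lambda}\sum_{i=1}^{k-1}\frac{\Lambda^i}{k-i}\le\frac{\Lambda}{(1-\Lambda)^2k}+O(k^{-2}).$$
The last step uses $1/(k-i)\le1/k+i(i+1)/k^2$.

Let $j=\lceil\sqrt M\,\rceil$, and let $J$ be a set of $k=M-j$ messages. With expectations over $B$, put
$$b_0=\mathbb E\,H(A_B\mid Q),\qquad b_1=\mathbb E\,H(A_B\mid W^J,Q).$$
Then $b_1\le b_0\le\tau D\le\tau/\delta$.

We first show that $b_0-b_1$ is small. For the view $Z'=(Q_B,A_B,W^J)$, we have $\mathbb E\,h(Z')=j-b_1$ and $\Lambda s(Z')\le j$. So $\mathbb E\,\Delta(Z')\le b_1$. Lemma 5, applied to the $j$ messages outside $J$, gives
$$\mathbb E\,\sigma(Z')\ge\frac1{1-\Lambda}-O(j^{-1}+\varepsilon).$$
Reveal the $N$ answers in random order, conditionally on $(W^J,Q)$. By submodularity, the mean entropy increments are nonincreasing. The first $t$ add up to $b_1$, and the next is $\mathbb E\,\sigma(Z')/n$. Therefore
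$$b_1\ge\frac tn\,\mathbb E\,\sigma(Z')\ge\frac\tau\delta-O(j^{-1}+\varepsilon),$$
and $b_0-b_1=O(j^{-1}+\varepsilon)$.

Finally, take $Z=(Q_B,A_B)$. Then $\mathbb E\,H(W^J\mid Z)=k-(b_0-b_1)$ and $\mathbb E\,\Delta(Z)\le b_0\le\tau/\delta$. Lemma 5, applied to $J$, gives
$$(1-\tau)D\ge\mathbb E\,\sigma(Z)\ge\frac1{1-\Lambda}-\frac{\Lambda\tau}{(1-\Lambda)^2\delta M}-O(M^{-3/2}+\varepsilon).$$
Since $\Lambda=\kappa/(1-\tau)$, this reads
$$D\ge\frac1\delta-\frac{\kappa\tau}{\delta^3M}-O(M^{-3/2}+\varepsilon).$$
Let $\varepsilon\to0$ and take reciprocals. ∎

**Remark 2.** Fix $\kappa,\tau>0$ with $\kappa+\tau<1$, and let $M\to\infty$ and $N/M\to\infty$. The lifted rate (1) exceeds $\delta$ by an amount that is exponentially small in $M$. By Theorem 3, the capacity exceeds $\delta$ by $(1+o(1))\kappa\tau/(\delta M)$.

## References

[1] B. Chor, O. Goldreich, E. Kushilevitz and M. Sudan, "Private information retrieval," *J. ACM*, 1998.

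[2] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, 2017.

[3] H. Sun and S. A. Jafar, "The capacity of robust private information retrieval with colluding databases," arXiv:1605.00635.

[4] K. Banawan and S. Ulukus, "The capacity of private information retrieval from coded databases," arXiv:1609.08138.

[5] R. Freij-Hollanti, O. Gnilke, C. Hollanti and D. Karpuk, "Private information retrieval from coded databases with colluding servers," arXiv:1611.02062.

[6] R. G. L. D'Oliveira and S. El Rouayheb, "Lifting private information retrieval from two to any number of messages," arXiv:1802.06443.

[7] L. Holzbaur, R. Freij-Hollanti, J. Li and C. Hollanti, "Towards the capacity of private information retrieval from coded and colluding servers," arXiv:1903.12552.

[8] R. Sun and Y. Zhang, "The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers," arXiv:2610.37412.

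[9] H. Sun and S. A. Jafar, "Private information retrieval from MDS coded data with colluding servers: Settling a conjecture by Freij-Hollanti et al.," arXiv:1701.07807.

[10] R. Sun, R. Tao, J. Xu and Y. Zhang, "A disguise-and-squeeze PIR scheme for the MDS-TPIR setting and beyond," arXiv:2603.10769.

[11] G. Harder and M. S. Narasimhan, "On the cohomology groups of moduli spaces of vector bundles on curves," *Math. Ann.*, 1975.

[12] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, 1998.

[13] A. S. Buch and R. Pandharipande, "Tevelev degrees in Gromov–Witten theory," arXiv:2112.14824.

[14] N. Alon, O. Goldreich and Y. Mansour, "Almost k-wise independence versus k-wise independence," *Inf. Process. Lett.*, 2003.

[15] A. Bogdanov and C. Williamson, "Approximate bounded indistinguishability," *ICALP*, 2017.

[16] T. Kailath, *Linear Systems*, Prentice-Hall, 1980.
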